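# Flat sections of direct images from one Bochner identity on the total space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Guenancia and Păun proved that a flat section of $p_*((K_{X/D}\otimes L)\otimes\mathcal I(h))$, where $h$ is semipositively curved with analytic singularities, has a continuous representative killed by $D'$ and by the curvature of $h$. We give a short proof. It solves one $\bar\partial^*$-equation on the total space and completes a square in the Bochner–Kodaira identity. The representative obtained is smooth, and locally over the base it can be taken holomorphic. The same inequality gives their lower bound for the curvature of the direct image, without their projectivity and bigness hypotheses.

## 1. Results

Let $p:X\to D$ be a proper holomorphic submersion from a Kähler manifold of dimension $n+1$ onto a disc with coordinate $t$, and put $X_t=p^{-1}(t)$. Let $(L,h)$ be a holomorphic line bundle with a singular metric whose curvature satisfies $i\Theta\ge0$ as a current.

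As in [CGP], we assume that $h$ has analytic singularities: its local weights are $\varphi=a\log\sum|g_j|^2+C^\infty$, with $a>0$ and $g_j$ holomorphic. We only use the resulting normal form on a log resolution, so singularities along $\mathbb R$-divisors are allowed too. Put $E=\{h=\infty\}$, and let $D'$ be the $(1,0)$-part of the Chern connection of $h$ on $X\setminus E$.

Let $\mathcal F=p_*((K_{X/D}\otimes L)\otimes\mathcal I(h))$. We identify a section $u$ of $\mathcal F$ with the $L$-valued $(n+1,0)$-form $U=dt\wedge u$. A *representative* of it is an $L$-valued $(n,0)$-form $\mathbf u$ with $dt\wedge\mathbf u=U$. For any two $L$-valued $(n+1,0)$-forms put
$$(dt\wedge w_1,\,dt\wedge w_2)_t=i^{n^2}\int_{X_t}w_1\wedge\overline{w_2}\,e^{-\varphi}.$$
This defines the $L^2$ metric on $\mathcal F$. In §3 we choose a set $D^\star\subset D$ with discrete complement on which this metric is smooth. There we write $\nabla$ for the $(1,0)$-part of its Chern connection and $R\,dt\wedge d\bar t$ for its curvature.

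In the next statement, "$L^2$" has the same meaning as in [CGP]: square integrable for $h$ and a Poincaré type metric (see §3), locally over the base.

**Theorem A.** *Let $U\in H^0(D,\mathcal F)$ be flat, that is, $\nabla U=0$ on $D^\star$.*

1. *For every disc $B\Subset D^\star$, the section $U$ has a holomorphic $L^2$ representative $\gamma$ on $p^{-1}(B)\setminus E$ with $D'\gamma=0$ and $\Theta\wedge\gamma=0$.*
2. *It has a smooth $L^2$ representative $\mathbf u$ on $p^{-1}(D^\star)\setminus E$ with*
$$D'\mathbf u=0,\qquad \Theta\wedge\mathbf u=0,\qquad \frac{\bar\partial\mathbf u}{dt}\Big|_{X_t\setminus E}=0\quad\text{for all }t\in D^\star .$$

For a $(1,0)$-vector $\xi$ on $X\setminus E$, write $\Theta(\xi,\bar\xi)=\sum\varphi_{j\bar l}\,\xi_j\bar\xi_l$. The geodesic curvature is
$$c=\inf\{\Theta(\xi,\bar\xi):dt(\xi)=1\}=\lim_{\varepsilon\downarrow0}|dt|^{-2}_{i\Theta+\varepsilon\omega},$$
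where $\omega$ is any Hermitian metric. This is the function $c(\omega_L)$ of [CGP].

**Theorem B.** *For all $U\in H^0(D,\mathcal F)$ and all $t\in D^\star$, we have $(RU,U)_t\ge(cU,U)_t$.*

### Previous work

For smooth $h$, the curvature of $\mathcal F$ and its degenerate directions were studied by Berndtsson [B09, B11]. Theorem A(2), with "continuous" in place of "smooth", is the main theorem of Cao, Guenancia and Păun [CGP, Theorem A]. They also prove Theorem B when $p$ is projective and $\int_{X_t}(i\Theta)_{\rm ac}^n>0$.

Watanabe [W] has extended their curvature formula to higher direct images. Li, Sun, Wang and Zhou [LSWZ] treat the equality case for integrable subgeodesics on the anticanonical bundle of a fixed manifold, with no assumption of analytic singularities, by solving equations on each fibre. I know of no proof of the main theorem of [CGP] other than the original one.

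### What is new

The proof in [CGP] constructs a first representative and then corrects it fibre by fibre. It requires:

- derivative estimates for the horizontal lift of a Poincaré metric;
- an $L^2$ Hodge decomposition, and the identification of harmonic forms with sheaf cohomology;
- a curvature formula for singular metrics;
- a resolvent argument showing that the corrections depend continuously on $t$.

The proof below needs none of these, nor the Ohsawa–Takegoshi theorem. It obtains the representative at once on the total space, so regularity in $t$ is automatic. The new ingredient is Proposition 3. The holomorphic representative in Theorem A(1) and the removal of the two hypotheses in Theorem B are by-products.

From [CGP] we keep the log resolution, the Poincaré metric, and the idea of proving a uniform inequality on the fibres by compactness. We need that inequality only for top-degree forms, and prove it in Lemma 1. Deducing positivity from $\bar\partial$-estimates with auxiliary weights on the base is an idea from [B98, DNWZ]; see also [IMW]. The principle that equality in Hörmander's estimate forces holomorphy appears, on a single fibre, in [B09, §5].

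## 2. Classical tools

Besides Hironaka's resolution theorem and Grauert's coherence theorem, we use two facts.

**The Donnelly–Fefferman estimate** ([DF]; see [B96] for this form). Let $\Omega\subset\mathbb C^n$ be bounded and pseudoconvex, and let $\phi$ be plurisubharmonic. Let $\rho$ be smooth and strictly plurisubharmonic with $i\partial\rho\wedge\bar\partial\rho\le i\partial\bar\partial\rho$. Then every $\bar\partial$-closed $(0,1)$-form $\eta$ equals $\bar\partial s$ for some $s$ with
$$\int_\Omega|s|^2e^{-\phi}\le C_0\int_\Omega|\eta|^2_{i\partial\bar\partial\rho}\,e^{-\phi},$$
provided the right side is finite. Here $C_0$ is an absolute constant. We use only the case $\Omega=(\Delta^*)^n$, where $\Delta^*$ is the punctured unit disc, and $\rho=-\frac1n\sum\log\log|z_j|^{-2}$. Then
$$|\eta|^2_{i\partial\bar\partial\rho}=n\sum_j|z_j|^2\log^2|z_j|^2\,|\eta_j|^2 .$$

**The Bochner–Kodaira identity** [De, Ch. VII §1 and Ch. VIII §3]. Let $(M,\omega)$ be a complete Kähler manifold of dimension $n+1$. Let $L$ carry a smooth metric with $(1,0)$-connection $\widetilde D'$ and curvature $i\widetilde\Theta\ge0$.

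Every $L$-valued $(n+1,1)$-form is uniquely $\alpha=i\omega\wedge\gamma$ with $\gamma$ of type $(n,0)$. At a point, write $\omega=i\sum dx_j\wedge d\bar x_j$ and $\gamma=\xi\lrcorner\,\sigma$, where $\sigma$ is an $L$-valued $(n+1,0)$-form of length one. Then $\alpha=\sum\xi_j\,d\bar x_j\wedge\sigma$, so $|\alpha|=|\gamma|=|\xi|$. For a $(1,0)$-form $\tau$ and an $L$-valued $(n+1,0)$-form $W$, we have
$$\tau\wedge\gamma=\tau(\xi)\sigma,\qquad \langle\bar\tau\wedge W,\alpha\rangle=\langle W,\tau\wedge\gamma\rangle,\qquad\bar\partial^*\alpha=-\widetilde D'\gamma. \tag{1}$$
By completeness, the Hilbert adjoint $\bar\partial^*$ agrees with the distributional one. If $\alpha$, $\bar\partial\alpha$ and $\bar\partial^*\alpha$ are square integrable, then
$$\|\bar\partial\alpha\|^2+\|\bar\partial^*\alpha\|^2=\|\bar\partial\gamma\|^2+\int_M\widetilde\Theta(\xi,\bar\xi)\,dV_\omega. \tag{2}$$

## 3. Normal form and an estimate on the fibres

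### Reduction

Replace $X$ by a log resolution of the singularities of $h$. It is Kähler over relatively compact subsets of $D$. Now $E$ is a simple normal crossing divisor, and the singular part of the curvature is an effective $\mathbb R$-divisor $\sum a_jE_j$.

Replace $L$ by $L\otimes\mathcal O(-\sum\lfloor a_j\rfloor E_j)$, keeping the same set $E$ and the same metric off $E$. Then $0\le a_j<1$ and $\mathcal F=p_*(K_X\otimes L)$. Nothing has changed on $X\setminus E$. The sheaf $\mathcal F$ has not changed either, since its sections are the holomorphic $L$-valued top forms off $E$ that are square integrable locally over $D$.

Define $D^\star$ by removing two discrete sets from $D$:

- the critical values of $p$ on $X$, on the components of $E$, and on their intersections;
- the support of the torsion of the coherent sheaf $R^1p_*(K_X\otimes L)$.

The sheaf $\mathcal F$ is coherent and torsion free, hence locally free. For $t_0\in D^\star$, the long exact sequence for multiplication by $t-t_0$ identifies its fibre with $H^0(X_{t_0},(K_X\otimes L)|_{X_{t_0}})$. In particular:

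$(*)$ *Every holomorphic section of $(K_X\otimes L)|_{X_{t_0}}$ extends holomorphically to a neighbourhood of $X_{t_0}$.*

Over $D^\star$ we use product charts $(z,t)$ with $z\in\Delta^n$, together with frames of $L$, all defined on a neighbourhood of the closure of the chart. We choose them so that $E=\{z_1\cdots z_r=0\}$ and
$$\varphi=\sum_{j\le r}a_j\log|z_j|^2+\varphi_0,\qquad\varphi_0\in C^\infty .$$

From now on, a *top form* is an $L$-valued $(n+1,0)$-form. Let $w,W$ be top forms with local coefficients $f,g$. A partition of unity writes $(w,W)_t$ as a finite sum of terms
$$\int_{\Delta^n}\theta\, f\bar g\,e^{-\varphi_0}\,d\mu(z),\qquad d\mu=\prod_{j\le r}|z_j|^{-2a_j}\;i^{n^2}dz\wedge d\bar z, \tag{3}$$
with $\theta$ smooth and compactly supported in the chart. The measure $\mu$ is finite and independent of $t$. So if $w$ and $W$ are smooth, we may differentiate in $t$ under the integral. In particular the $L^2$ metric is smooth on $D^\star$.

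Fix a disc $B\Subset D^\star$. Over a neighbourhood of $\bar B$, fix a Kähler metric $\omega_E$ on $X\setminus E$ of *Poincaré type*. This means that near the centre of each chart it is comparable to
$$i\,dt\wedge d\bar t+\sum_{j\le r}\frac{i\,dz_j\wedge d\bar z_j}{|z_j|^2\log^2|z_j|^2}+\sum_{j>r}i\,dz_j\wedge d\bar z_j .$$
The usual example is $\omega_X-\varepsilon\sum i\partial\bar\partial\log\log|s_j|^{-2}$, where $s_j$ defines $E_j$, $|s_j|<1/e$, and $\varepsilon>0$ is small. Any two such metrics are comparable over compact subsets of the base.

For a smooth top form $w=f\,dt\wedge dz$, put
$$\|\bar\partial w\|_t^2=\int_{X_t}|\bar\partial f|^2_{\omega_E}\,e^{-\varphi}\,i^{n^2}dz\wedge d\bar z ,$$
where $\bar\partial$ is the operator of the total space. The integrand is independent of the chart, and in each chart
$$|f_{\bar t}|^2+\sum_{j=1}^n|z_j|^2\log^2|z_j|^2\,|f_{\bar z_j}|^2\le C\,|\bar\partial f|^2_{\omega_E}. \tag{4}$$

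### The estimate

**Lemma 1.** *There is a constant $C$ with the following property. For every $t\in\bar B$ and every top form $w$ smooth near $X_t$, there is a top form $H$ holomorphic near $X_t$ with $\|w-H\|_t\le C\|\bar\partial w\|_t$.*

*Proof.* Suppose not. After subtracting orthogonal projections and normalising, we obtain points $t_\nu\to t_0$ in $\bar B$ and forms $w_\nu$ with
$$\|w_\nu\|_{t_\nu}=1,\qquad\|\bar\partial w_\nu\|_{t_\nu}\to0,\qquad (w_\nu,H)_{t_\nu}=0\ \text{ for all $H$ holomorphic near }X_{t_\nu}.$$
Cover $X_{t_0}$ by finitely many charts. In each one, the coefficients $f_\nu(z)$ of $w_\nu$ at $t=t_\nu$ are bounded in $L^2(\mu)$.

By (4) and the Donnelly–Fefferman estimate, $f_\nu=F_\nu+s_\nu$, where $s_\nu\to0$ in $L^2(\mu)$ and $F_\nu$ is holomorphic on $(\Delta^*)^n$. Since $\mu$ dominates Lebesgue measure, the $F_\nu$ extend holomorphically to $\Delta^n$, and a subsequence converges locally uniformly. Since $\mu$ is finite, the $f_\nu$ converge to the same holomorphic limit in $L^2(\mu)$ on compact subsets of $\Delta^n$.

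The changes of chart and frame are holomorphic in $(z,t)$, so these limits patch to a holomorphic section $W$ of $(K_X\otimes L)|_{X_{t_0}}$. Passing to the limit in (3) gives $\|W\|_{t_0}=1$ and $(W,H)_{t_0}=0$ for every $H$ holomorphic near $X_{t_0}$. This contradicts $(*)$. ∎

Fix $U\in H^0(D,\mathcal F)$ and put $U'=\nabla_{\partial/\partial t}U$, so that $RU=-\partial_{\bar t}U'$. Both $U'$ and $RU$ are smooth sections of $\mathcal F$, hence smooth top forms over $D^\star$. For Theorem A one may set $U'=RU=0$ throughout.

**Lemma 2.** *There is a constant $C$ such that, for every $t\in\bar B$ and every top form $w$ smooth near $X_t$,*
$$\big|\partial_{\bar t}(w,U)_t-(w,U')_t\big|\le C\,\|\bar\partial w\|_t .$$

*Proof.* Differentiate (3) with $W=U$. The new integrand is $O(|f|+|f_{\bar t}|)$. By (4) and Cauchy–Schwarz, the left side is at most $C(\|w\|_t+\|\bar\partial w\|_t)$.

If $H$ is holomorphic, then $\partial_{\bar t}(H,U)_t=(H,U')_t$ by the definition of the Chern connection. So we may replace $w$ by $w-H$ and apply Lemma 1. ∎

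## 4. The main inequality

Make an affine change of the coordinate $t$ so that $B=\{|t|<1\}$. This does not affect either theorem. On $M=p^{-1}(B)\setminus E$ take the complete Kähler metric
$$\omega=\omega_E+(1-|t|^2)^{-2}\,i\,dt\wedge d\bar t .$$
Since $i\,dt\wedge d\bar t\le C\omega_E$, we have
$$\omega\le C(1-|t|^2)^{-2}\omega_E,\qquad |dt|_\omega\le1-|t|^2. \tag{5}$$

For an integer $k\ge2$ put
$$\psi=-k\log(1-|t|^2)+\text{const},\qquad b=\psi_{t\bar t}=k(1-|t|^2)^{-2}\ge k .$$
Choose the constant so that $dm=e^{-\psi}\,i\,dt\wedge d\bar t$ is a probability measure on $B$. Then
$$\int_B(1-|t|^2)^{-2}\,dm=\frac{k+1}{k-1}\le3. \tag{6}$$

Norms, inner products and adjoints without a subscript now refer to $L^2(M,\omega,he^{-\psi})$. For top forms, Fubini's theorem gives $\langle w,W\rangle=\int_B(w,W)_t\,dm$. For an $L$-valued $(n,0)$-form $\gamma$, with $\xi$ as in §2, put
$$Q(\gamma)=\int_M\Theta(\xi,\bar\xi)\,dV_\omega\ \ge0 .$$

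**Proposition 3.** *There is an $L$-valued $(n,0)$-form $\gamma$ on $M$, with $\|\gamma\|\le C_1$ for a constant $C_1$ independent of $k$, such that*
$$D'\gamma=U'+\psi_t\,(dt\wedge\gamma-U) \tag{7}$$
*in the sense of distributions, and*
$$\|\bar\partial\gamma\|^2+Q(\gamma)+\frac k2\,\|dt\wedge\gamma-U\|^2\ \le\ \langle RU,U\rangle+\frac2k\,\|RU\|^2. \tag{8}$$

*Proof.* Put $v=\psi_tU-U'$. Then
$$\bar\partial v=d\bar t\wedge(bU+RU).$$
By (5) and (6), both $v$ and $\bar\partial v$ are square integrable.

*Step 1: solving $\bar\partial^*\alpha=v$.* Let $w$ be a smooth top form with compact support in $M$. Integration by parts on $B$ gives
$$\langle w,v\rangle=\int_B\big[\psi_{\bar t}\,(w,U)_t-(w,U')_t\big]\,dm=\int_B\big[\partial_{\bar t}(w,U)_t-(w,U')_t\big]\,dm. \tag{9}$$
Apply Lemma 2, then Cauchy–Schwarz with (6), then (5):
$$|\langle w,v\rangle|\le C\int_B\|\bar\partial w\|_t\,dm\le\sqrt3\,C\Big(\int_B(1-|t|^2)^2\|\bar\partial w\|_t^2\,dm\Big)^{1/2}\le C_1\|\bar\partial w\| .$$
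The constant $C_1$ does not depend on $k$.

By the Riesz theorem, the closure of the space of these forms $\bar\partial w$ contains an $\alpha$ with $\|\alpha\|\le C_1$ and $\langle\bar\partial w,\alpha\rangle=\langle w,v\rangle$ for all $w$. Thus
$$\bar\partial\alpha=0,\qquad\bar\partial^*\alpha=v .$$
Write $\alpha=i\omega\wedge\gamma$ and $G=dt\wedge\gamma$. The $(1,0)$-connection of $he^{-\psi}$ is $D'-\psi_t\,dt\wedge{}$. Hence (1) gives $-D'\gamma+\psi_tG=v$, which is (7).

*Step 2: three expressions for $\|v\|^2$.* Formula (9) also holds for $w=v$, because $(v,U)_t\,e^{-\psi}$ is smooth on $\bar B$ and vanishes on $\partial B$. Since $v$ is a smooth section of $\mathcal F$ over $B$, we have $\partial_{\bar t}(v,U)_t-(v,U')_t=(\partial_{\bar t}v,U)_t$. Therefore
$$\|v\|^2=\langle bU+RU,\,U\rangle. \tag{10}$$
Next, $\|v\|^2=\langle v,\bar\partial^*\alpha\rangle=\langle\bar\partial v,\alpha\rangle$, so (1) gives
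$$\|v\|^2=\langle bU+RU,\,G\rangle. \tag{11}$$
Finally, the curvature of $he^{-\psi}$ is $\Theta+b\,dt\wedge d\bar t$, so (2) gives
$$\|v\|^2=\|\bar\partial\gamma\|^2+Q(\gamma)+\langle bG,G\rangle. \tag{12}$$
All these integrals converge, since $\sqrt b\,U$ and $\sqrt b\,G$ are square integrable by (6) and (5).

*Step 3: completing the square.* Put $S=G-U$. By (10) and (11), $\langle bU,S\rangle=-\langle RU,S\rangle$. Hence
$$\langle bG,G\rangle=\langle bU,U\rangle-2\operatorname{Re}\langle RU,S\rangle+\langle bS,S\rangle .$$
Insert this in (12) and compare with (10):
$$\|\bar\partial\gamma\|^2+Q(\gamma)+\langle bS,S\rangle=\langle RU,U\rangle+2\operatorname{Re}\langle RU,S\rangle .$$
Now (8) follows from $b\ge k$ and $2|\langle RU,S\rangle|\le\frac k2\|S\|^2+\frac2k\|RU\|^2$. ∎

## 5. Proof of Theorem A

**(1)** Here $U'=0$ and $RU=0$. Take $k=2$ in Proposition 3. The right side of (8) vanishes, so $\bar\partial\gamma=0$ and $dt\wedge\gamma=U$. Thus $\gamma$ is a holomorphic representative of $U$. Then (7) gives $D'\gamma=0$, and
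$$\Theta\wedge\gamma=(\bar\partial D'+D'\bar\partial)\gamma=0 .$$
Over compact subsets of $B$, the function $\psi$ is bounded and $\omega$ is comparable to $\omega_E$. So $\|\gamma\|<\infty$ gives the required $L^2$ property.

**(2)** Cover $D^\star$ by a locally finite family of discs $B_j\Subset D^\star$. Take forms $\gamma_j$ as in part (1) and a subordinate partition of unity $\chi_j(t)$. Put $\mathbf u=\sum\chi_j\gamma_j$. This is a smooth $L^2$ representative of $U$ with $\Theta\wedge\mathbf u=0$. Since $\sum\chi_j=1$,
$$D'\mathbf u=\sum_j(\partial_t\chi_j)\,dt\wedge\gamma_j=\Big(\sum_j\partial_t\chi_j\Big)U=0 .$$
Also $\bar\partial\mathbf u=d\bar t\wedge\zeta$, where $\zeta=\sum(\partial_{\bar t}\chi_j)\gamma_j$. The same computation gives $dt\wedge\zeta=0$, so $\zeta=dt\wedge\beta$ for a smooth form $\beta$. Hence $\bar\partial\mathbf u=dt\wedge(-d\bar t\wedge\beta)$, and $d\bar t\wedge\beta$ restricts to zero on every fibre. ∎

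## 6. Proof of Theorem B

Centre $B$ at the given point of $D^\star$, which becomes $t=0$. Fix $\varepsilon>0$ and a continuous function $0\le\chi\le1$ with compact support in $M$. The function
$$c_\varepsilon=|dt|^{-2}_{i\Theta+\varepsilon\omega}=\min\{\Theta(\xi,\bar\xi)+\varepsilon|\xi|_\omega^2:dt(\xi)=1\}$$
is continuous on $M$, is independent of $k$, and satisfies $c_\varepsilon\ge c$.

Let $\gamma$ be given by Proposition 3, and put $G=dt\wedge\gamma$. By (1) and the definition of $c_\varepsilon$,
$$\langle\chi c_\varepsilon G,G\rangle\le Q(\gamma)+\varepsilon\|\gamma\|^2\le Q(\gamma)+\varepsilon C_1^2 .$$
Since $m$ is a probability measure, $\|U\|$ and $\|RU\|$ are bounded independently of $k$. So (8) gives $\|G-U\|^2=O(1/k)$ and $Q(\gamma)\le\langle RU,U\rangle+O(1/k)$. As $\chi c_\varepsilon$ is bounded, it follows that
$$\int_B(\chi c_\varepsilon U,U)_t\,dm\le\int_B(RU,U)_t\,dm+\varepsilon C_1^2+O(k^{-1/2}).$$
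Both integrands are bounded continuous functions of $t$, and $m$ tends to the Dirac mass at $0$ as $k\to\infty$. Therefore
$$(\chi c\,U,U)_0\le(\chi c_\varepsilon U,U)_0\le(RU,U)_0+\varepsilon C_1^2 .$$
Let $\varepsilon\to0$, and then let $\chi$ increase to $1$ on $M$. ∎
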